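# Turing patterns on hypergraphs beyond linearisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the onset of Turing patterns for two species that diffuse on a hypergraph by a many-body rule which need not admit a linearisation. The coupling derives from an arbitrary convex energy, homogeneous of degree two. It includes both the Laplace matrix of Carletti and Fanelli and the nonlinear max–min Laplacian. A min–max formula gives the exact growth rate of perturbations, and its sign decides stability for the full nonlinear equations. Two applications follow. For the Brusselator, the onset can escape the dispersion relation, distinguishes hypergraphs with identical pairwise statistics, and is NP-hard to decide. For the FitzHugh–Nagumo model, the same threshold separates global convergence to the homogeneous state from the existence of stable patterns.

## 1 Introduction

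Systems made of many identical units can develop a spatial order that no unit displays in isolation. In the mechanism proposed by Turing [1], an equilibrium that is stable for the local reactions is destabilised by diffusion. When the units sit on a network, one linearises the equations and expands the perturbation on the eigenvectors of the Laplace matrix. The onset of patterns is then read from the dispersion relation [2, 3].

Links describe exchanges between two units, whereas many systems interact in groups. Carletti, Fanelli and Nicoletti [4] and Carletti and Fanelli [5] extended the theory to hypergraphs, using a Laplace matrix that weighs each hyperedge by its size. Later studies allowed a different nonlinear coupling at each order [6, 7], directed hyperedges [8], and a different network for each species [9]; see [10] for a review. All these couplings are differentiable, so the onset is decided by matrices, that is, by weighted networks. Mouyebe and Bloch [11] recently made this limitation precise for a broad class of smooth couplings. Hypergraphs with the same pairwise statistics have the same instability threshold, and the remaining structure appears only after the onset.

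Spectral hypergraph theory uses a different notion of diffusion, in which mass flows within each hyperedge from the most to the least occupied nodes [12, 13]. This max–min Laplacian belongs to a large family of operators generated by convex energies [14, 15, 16]. Their heat equation [17] and Cahn–Hilliard equation [18] have been studied. These operators are homogeneous of degree one but nonlinear, so they remain many-body at arbitrarily small amplitude. There is no coupling Jacobian and no superposition principle, and to our knowledge no Turing criterion is available for them.

In this work we give such a criterion for every energy in the family, on every hypergraph (Section 2). It is exact up to the marginal case, it holds for the full nonlinear equations, and it reduces to the criterion of [5] for the quadratic energy considered there. We then determine what survives of the dispersion relation and apply the theory to two reference models (Section 3).

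Our Lyapunov function adapts the mixed potential of Brayton and Moser [19]. Related functionals are known for smooth FitzHugh–Nagumo equations [20], and Yanagida [21] linked stability to mini-maximisers in smooth skew-gradient systems. What we add is a treatment that needs no linearisation of the coupling, including the proof of nonlinear instability, and its consequences for hypergraphs.

## 2 Hypergraphs and many-body diffusion

In this section we introduce the class of couplings and compute the growth rate of perturbations of a homogeneous equilibrium.

### 2.1 Hypergraphs

A hypergraph consists of $n\ge2$ nodes and a list of hyperedges $E_1,\dots,E_m$, which are subsets of nodes. As in [5], the hyperedge $E_\alpha$ has a weight $w_\alpha=\varphi(|E_\alpha|)>0$. For $i\ne j$, we let $D_{ij}$ be the total weight of the hyperedges containing both nodes. We write $\mathbf 1=(1,\dots,1)^\top$ and use the Euclidean norm.

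We call *energy* any convex function $Q:\mathbb R^n\to[0,\infty)$ such that

$$Q(sx)=s^2Q(x)\quad(s\ge0),\qquad Q(x+s\mathbf 1)=Q(x)\quad(s\in\mathbb R).$$

Its Laplacian is the subdifferential

$$\partial Q(x)=\{\xi:\ Q(x')\ge Q(x)+\langle\xi,x'-x\rangle\ \text{ for all }x'\}.$$

This operator is monotone, and $\partial Q(sx)=s\,\partial Q(x)$ for $s>0$. Testing the definition with $x'=sx$, $x'=x+s\mathbf 1$ and $x'=x+s\xi$ shows that every $\xi\in\partial Q(x)$ satisfies

$$\langle\xi,x\rangle=2Q(x),\qquad\langle\xi,\mathbf 1\rangle=0,\qquad|\xi|\le C|x|.\tag{1}$$

Throughout, $C$ and $c_0$ denote positive constants that may change from line to line.

### 2.2 High-order coupling

Let $Q_u,Q_v$ be two energies, and let $f,g$ be $C^2$ reaction terms acting node by node. We study

$$\dot u\in f(u,v)-\partial Q_u(u),\qquad\dot v\in g(u,v)-\partial Q_v(v).\tag{2}$$

**Remark 1 (Linear diffusion).** For $Q(x)=\frac12\sum_{i<j}D_{ij}(x_i-x_j)^2$ one has $-\partial Q(x)=\{\mathbf L^Hx\}$, where $\mathbf L^H$ is the Laplace matrix of [5]. The choice $Q_u=D_uQ$, $Q_v=D_vQ$ gives the reaction-diffusion model of that paper.

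**Remark 2 (Many-body diffusion).** Set $\operatorname{osc}_\alpha(x)=\max_{i\in E_\alpha}x_i-\min_{i\in E_\alpha}x_i$. The *max–min energy* [12, 13] and its Laplacian are

$$Q(x)=\frac12\sum_\alpha w_\alpha\operatorname{osc}_\alpha(x)^2,\qquad\partial Q(x)=\Big\{\sum_\alpha w_\alpha\operatorname{osc}_\alpha(x)\,(\pi^+_\alpha-\pi^-_\alpha)\Big\}.\tag{3}$$

Here $\pi_\alpha^+$ and $\pi_\alpha^-$ range over the probability vectors supported on the nodes of $E_\alpha$ where $x$ is respectively largest and smallest. One may replace $\operatorname{osc}_\alpha$ by any non-negative sublinear function invariant under the addition of constants. This covers the norm-based and submodular Laplacians of [14, 15, 16].

We use the following classical facts [22, Chap. III]. Let $\mathcal Q$ be finite and convex, and let $B$ be locally Lipschitz.

- The inclusion $\dot z\in B(z)-\partial\mathcal Q(z)$ has a unique forward solution. It is locally Lipschitz, depends continuously on the initial datum, and exists as long as it stays bounded.
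- The right derivative $\dot z^+(t)$ exists at every time and is the element of least norm of the right-hand side.
- Along a Lipschitz curve, $\frac{d}{dt}\mathcal Q(z)=\langle\xi,\dot z\rangle$ for almost every $t$ and every $\xi\in\partial\mathcal Q(z(t))$.

Let $(u_0,v_0)$ be an equilibrium of the reactions whose Jacobian $\mathbf J_0$ has negative trace and positive determinant. If both diagonal entries of $\mathbf J_0$ are negative, a positive rescaling of one species makes its symmetric part negative definite. The squared distance from the equilibrium then decays locally, by (1), for all energies.

We can therefore name the species so that $a:=\partial_uf\ge0$. Then $\delta:=-\partial_vg>a$ and $\beta^2:=-\partial_vf\,\partial_ug>a\delta$. Take $\beta>0$, put $s=-\partial_vf/\beta$, and introduce

$$x=u-u_0\mathbf 1,\qquad y=s(v-v_0\mathbf 1),\qquad z=(x,y).$$

System (2) becomes

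$$\dot z\in F(z)+r(z),\qquad F(z)=\begin{pmatrix}ax-\beta y-\partial Q_1(x)\\ \beta x-\delta y-\partial Q_2(y)\end{pmatrix},\tag{4}$$

where $Q_1=Q_u$ and $Q_2(y)=Q_v(\operatorname{sgn}(s)\,y)$ are energies. The remainder $r$ is $C^2$, with $r(0)=0$ and $Dr(0)=0$. We write $F=J-\partial\mathcal Q$, where $J$ is the linear reaction part and $\mathcal Q(z)=Q_1(x)+Q_2(y)$.

**Remark 3 (Smooth corrections).** We shall not use that $r$ acts node by node. Any $C^2$ many-body term that vanishes at the equilibrium together with its derivative can thus be added to (2).

### 2.3 Dynamical behaviour

The role of the linearised equations is played by the *first-order system* $\dot z\in F(z)$. Its semiflow $\Phi_t$ is positively homogeneous, but in general nonlinear. Set

$$\tau=\frac{a-\delta}{2}<0,\qquad\kappa=\frac{a+\delta}{2}>0,$$

and for $\lambda>\tau$ define

$$P_\lambda(x,y)=\frac{\lambda-a}{2}|x|^2+Q_1(x)+\beta\langle x,y\rangle-\frac{\lambda+\delta}{2}|y|^2-Q_2(y),$$

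$$U_\lambda(x)=\max_yP_\lambda(x,y),\qquad\chi(\lambda)=2\min_{|x|=1}U_\lambda(x).$$

**Theorem 1.** *The function $\chi$ has at most one zero in $(\tau,\infty)$. Let $\lambda^*$ be this zero, or $\lambda^*=\tau$ if there is none.*

*(i) For $\lambda>\tau$, $\chi(\lambda)$ has the sign of $\lambda-\lambda^*$.*

*(ii) One has $\lambda^*=\lim_{t\to\infty}t^{-1}\log\max_{|z|=1}|\Phi_tz|$. If $\lambda^*>\tau$, there is a unit vector $z^*$ with $\Phi_tz^*=e^{\lambda^*t}z^*$.*

*(iii) If $\lambda^*<\lambda<0$, all sufficiently small solutions of (4) satisfy $|z(t)|\le Ce^{\lambda t}|z(0)|$.*

*(iv) If $0<\gamma<\lambda^*$, there are $\eta,c_0>0$ such that, for all small $\varepsilon>0$, the solution of (4) starting at $\varepsilon z^*$ satisfies $|z(t)|\ge c_0\varepsilon e^{\gamma t}$ until it leaves the ball of radius $\eta$.*

*In particular, the homogeneous equilibrium is exponentially stable if $a<a_c$ and unstable if $a>a_c$, where*

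$$a_c=\min_{|x|=1}\ \max_{y}\Big[2Q_1(x)+2\beta\langle x,y\rangle-\delta|y|^2-2Q_2(y)\Big].\tag{5}$$

The last assertion follows from the others because $\chi(0)=a_c-a$. We prove (i)–(iv) in five steps.

**Step 1: the zero of $\chi$.** Since $\lambda+\delta>\kappa>0$, the function $P_\lambda(x,\cdot)$ is strongly concave. Its unique maximiser $\hat y$ is continuous in $(\lambda,x)$ and is characterised by

$$\beta x-(\lambda+\delta)\hat y\in\partial Q_2(\hat y).\tag{6}$$

By Danskin's theorem, $U_\lambda-Q_1$ is differentiable, with

$$\nabla_x(U_\lambda-Q_1)=(\lambda-a)x+\beta\hat y,\qquad\partial_\lambda U_\lambda=\tfrac12\big(|x|^2-|\hat y|^2\big).$$

Pairing (6) with $\hat y$ gives $\beta\langle x,\hat y\rangle=(\lambda+\delta)|\hat y|^2+2Q_2(\hat y)$. Hence $(\lambda+\delta)|\hat y|\le\beta|x|$, and

$$2U_\lambda(x)=(\lambda-a)|x|^2+2Q_1(x)+(\lambda+\delta)|\hat y|^2+2Q_2(\hat y).\tag{7}$$

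Suppose that $x\ne0$ and $U_\lambda(x)\le0$. Then (7) and $\lambda>\tau$ give

$$(\lambda+\delta)|\hat y|^2\le(a-\lambda)|x|^2<(\lambda+\delta)|x|^2.$$

Thus $\lambda\mapsto U_\lambda(x)$ has positive derivative wherever it is non-positive. It follows that $\chi(\lambda)\le0$ implies $\chi<0$ on $(\tau,\lambda)$. Moreover, $\chi$ is continuous and $\chi(\lambda)\ge\lambda-a$. This proves the uniqueness of the zero and (i).

If $\lambda^*>\tau$, then $U_{\lambda^*}\ge0$ on $\mathbb R^n$ by homogeneity, with equality at some $x^*\ne0$. At this minimum,

$$0\in(\lambda^*-a)x^*+\beta\hat y+\partial Q_1(x^*).$$

Together with (6), this says that $z^*=(x^*,\hat y)$ satisfies $\lambda^*z^*\in F(z^*)$. Hence $\Phi_tz^*=e^{\lambda^*t}z^*$. We normalise $|z^*|=1$ and record that

$$P_{\lambda^*}(z^*)=0,\qquad\theta:=|x^*|^2-|\hat y|^2>0.\tag{8}$$

**Step 2: a family of Lyapunov functions.** Along a solution of (4), define

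$$W_\lambda(t)=\tfrac12\big|\dot z^+(t)-\lambda z(t)\big|^2+\kappa P_\lambda(z(t)).$$

Put $\zeta=e^{-\lambda t}z$, $\tilde r=e^{-\lambda t}r(z(t))$ and $S(x,y)=(x,-y)$. By homogeneity,

$$\dot\zeta\in(J-\lambda)\zeta-\partial\mathcal Q(\zeta)+\tilde r,\qquad e^{-2\lambda t}W_\lambda=\tfrac12|\dot\zeta^+|^2+\kappa P_\lambda(\zeta).$$

Also, for every $p\in\mathbb R^{2n}$,

$$\langle p,(J-\lambda)p\rangle=-(\lambda-\tau)|p|^2+\kappa\langle Sp,p\rangle.$$

Let $\zeta_h(t)=(\zeta(t+h)-\zeta(t))/h$, and define $\tilde r_h$ likewise. Monotonicity of $\partial\mathcal Q$ gives, almost everywhere,

$$\tfrac{d}{dt}\tfrac12|\zeta_h|^2\le\langle\zeta_h,(J-\lambda)\zeta_h\rangle+\langle\zeta_h,\tilde r_h\rangle.$$

Integrate over $[s,t]$ and let $h\to0^+$. Since $\zeta$ and $\tilde r$ are locally Lipschitz, dominated convergence yields

$$\Big[\tfrac12|\dot\zeta^+|^2\Big]_s^t\le\int_s^t\Big(-(\lambda-\tau)|\dot\zeta|^2+\kappa\langle S\dot\zeta,\dot\zeta\rangle+\langle\dot\zeta,\dot{\tilde r}\rangle\Big)d\sigma.$$

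The chain rule gives $\frac d{dt}P_\lambda(\zeta)=-\langle S(\dot\zeta-\tilde r),\dot\zeta\rangle$ almost everywhere. Adding $\kappa$ times its integral cancels the indefinite term:

$$\Big[e^{-2\lambda\sigma}W_\lambda(\sigma)\Big]_s^t\le\int_s^t\Big(-(\lambda-\tau)|\dot\zeta|^2+|\dot\zeta|\big(|\dot{\tilde r}|+\kappa|\tilde r|\big)\Big)d\sigma.\tag{9}$$

While $|z|\le1$ we have $|\dot z|\le C|z|$, $|r|\le C|z|^2$ and $|Dr|\le C|z|$. Hence $|\dot{\tilde r}|+\kappa|\tilde r|\le Ce^{-\lambda\sigma}|z|^2$. Maximising the integrand of (9) over $|\dot\zeta|$, we obtain

$$\Big[e^{-2\lambda\sigma}W_\lambda(\sigma)\Big]_s^t\le C\int_s^te^{-2\lambda\sigma}|z(\sigma)|^4\,d\sigma.\tag{10}$$

**Step 3: the growth rate.** Let $r=0$. By (9), $e^{-2\lambda t}W_\lambda$ is non-increasing. The vector $p=\dot y^+-\lambda y$ is a supergradient of $P_\lambda(x,\cdot)$ at $y$. Strong concavity therefore gives

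$$U_\lambda(x)\le P_\lambda(x,y)+\frac{|p|^2}{2(\lambda+\delta)},\qquad(\lambda+\delta)|y-\hat y|\le|p|.$$

Since $\kappa<\lambda+\delta$, these imply

$$W_\lambda\ge\kappa U_\lambda(x)+\frac12\Big(1-\frac{\kappa}{\lambda+\delta}\Big)|p|^2\ge\kappa U_\lambda(x)+c_0|y-\hat y|^2.\tag{11}$$

For $\lambda>\lambda^*$ we have $U_\lambda(x)\ge c_0|x|^2$ by (i). As $|\hat y|\le C|x|$, it follows that $W_\lambda\ge c_0|z|^2$. By (1), $W_\lambda(0)\le C|z(0)|^2$. Hence

$$|\Phi_tz|\le C_\lambda e^{\lambda t}|z|\qquad\text{for every }\lambda>\lambda^*.\tag{12}$$

If $\lambda^*>\tau$, the matching lower bound is given by $z^*$. If $\lambda^*=\tau$, it is given by homogeneous perturbations, since $\mathbf J_0$ has trace $2\tau$ and thus an eigenvalue of real part at least $\tau$. This proves (ii).

**Step 4: nonlinear stability.** Let $\lambda^*<\lambda<0$. Applying (12) with a smaller exponent, choose $T$ such that $|\Phi_Tz|\le\frac12e^{\lambda T}|z|$ for all $z$. For a solution of (4), monotonicity gives

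$$\tfrac d{dt}|z|\le a|z|+|r(z)|,\qquad\tfrac d{dt}|z-\Phi_tz(0)|\le a|z-\Phi_tz(0)|+|r(z)|.$$

For small $z(0)$, Grönwall's lemma yields $|z(t)|\le C|z(0)|$ on $[0,T]$ and $|z(T)-\Phi_Tz(0)|\le C|z(0)|^2$. Hence $|z(T)|\le e^{\lambda T}|z(0)|$ for small data. Iteration proves (iii).

**Step 5: nonlinear instability.** No invariant splitting into growing and decaying directions is available. We replace it by the observation that $W_\lambda(t)$ is a quadratic polynomial in $\lambda$, with leading coefficient $|z(t)|^2/2$.

We may assume $\gamma>\lambda^*/2$. Choose $\lambda_1<\lambda_2<\lambda_3$, equally spaced with step $h$, in the interval $(\max\{\gamma,\lambda^*-\kappa\theta\},\lambda^*)$. Then $\gamma<\lambda_j<2\gamma$, and

$$W_{\lambda_1}-2W_{\lambda_2}+W_{\lambda_3}=h^2|z|^2.\tag{13}$$

Let $z(0)=\varepsilon z^*$. The element of least norm of $F(\varepsilon z^*)$ is $\lambda^*\varepsilon z^*$, because this is the initial velocity of the first-order solution. Translating a closed convex set by a vector moves its element of least norm by at most the length of that vector. Thus $\dot z^+(0)=\lambda^*\varepsilon z^*+O(\varepsilon^2)$. By (8), for small $\varepsilon$,

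$$W_{\lambda_j}(0)=\frac{\varepsilon^2}{2}(\lambda^*-\lambda_j)(\lambda^*-\lambda_j-\kappa\theta)+O(\varepsilon^3)<0.$$

Suppose that $|z|\le\eta\le1$ on $[0,T]$, and put

$$M=M(T)=\max_{0\le t\le T}e^{2\gamma(T-t)}|z(t)|^2.$$

Then $|z(\sigma)|^4\le M^2e^{-4\gamma(T-\sigma)}$. For $j=1,3$, apply (10) on $[0,t]$ and use $\lambda_j<2\gamma$:

$$W_{\lambda_j}(t)\le C\int_0^te^{2\lambda_j(t-\sigma)}|z|^4\,d\sigma\le CM^2e^{-2\gamma(T-t)}.$$

For $j=2$, apply (10) on $[t,T]$. Using $-W_{\lambda_2}(T)\le C|z(T)|^2$, $|z(\sigma)|^4\le M^2e^{-2\gamma(T-\sigma)}$ and $\lambda_2>\gamma$, we get

$$-W_{\lambda_2}(t)\le Ce^{-2\lambda_2(T-t)}|z(T)|^2+C\int_t^Te^{-2\lambda_2(\sigma-t)}|z|^4\,d\sigma\le C\big(|z(T)|^2+M^2\big)e^{-2\gamma(T-t)}.$$

Inserting these bounds into (13) gives

$$M\le C_1\big(|z(T)|^2+M^2\big),\tag{14}$$

with $C_1\ge1$ independent of $T$, $\varepsilon$ and $\eta$.

Fix $\eta<1/(2C_1)$. Then (14) excludes the value $M=1/(2C_1)$. Since $M$ is continuous in $T$ and $M(0)=\varepsilon^2$, it stays below this value, and (14) gives $M\le2C_1|z(T)|^2$. Finally, $M\ge\varepsilon^2e^{2\gamma T}$ by definition. This proves (iv). ∎

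When $\lambda^*>0$, the mode $z^*$ is spatially heterogeneous. Indeed, summing $\lambda^*z^*\in F(z^*)$ over the nodes shows that both species have zero mean, by (1) and the stability of $\mathbf J_0$.

## 3 Dispersion relation and Turing patterns on hypergraphs

We now compare Theorem 1 with the spectral criterion of [5] and apply it to two models.

### 3.1 Nonlinear spectrum

Assume, as in [5], that both species share one energy: $Q_u=D_uQ$ and $Q_v=D_vQ$, with $D_u,D_v>0$. Assume also that $Q$ is even, as it is in Remark 1 and in (3).

A number $\mu$ is an *eigenvalue* if $\mu\phi\in\partial Q(\phi)$ for some $\phi\ne0$. Let $\Sigma$ be the set of eigenvalues. Let $\mu_2$ and $\mu_{\max}$ be the minimum and the maximum of $R(x)=2Q(x)/|x|^2$ on $\mathbf 1^\perp\setminus\{0\}$. Both belong to $\Sigma$, by the first-order optimality condition and (1).

The dispersion relation $\lambda_{\rm d}(\mu)$ is the largest real part of the roots of

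$$\Delta_\mu(\lambda)=(\lambda-a+D_u\mu)(\lambda+\delta+D_v\mu)+\beta^2.$$

It is the function used in [5], with $\Lambda_H=-\mu$. For $\mu\ge0$, the mean of the two roots is at most $\tau$. Hence, for $\lambda>\tau$, $\Delta_\mu(\lambda)$ has the sign of $\lambda-\lambda_{\rm d}(\mu)$.

**Theorem 2.** *Under these assumptions,*

$$\sup_{\mu\in\Sigma}\lambda_{\rm d}(\mu)\ \le\ \lambda^*\ \le\ \max_{\mu\in\{0\}\cup[\mu_2,\mu_{\max}]}\lambda_{\rm d}(\mu).\tag{15}$$

*If $Q$ is quadratic, the first inequality is an equality.*

*Proof.* Let $\phi$ be an eigenvector. Since $Q$ is even, $\mu s\phi\in\partial Q(s\phi)$ for every real $s$. The plane $\{(s_1\phi,s_2\phi)\}$ is therefore invariant for the first-order system. On it the dynamics is linear, with characteristic polynomial $\Delta_\mu$. Theorem 1(ii) gives the lower bound. If $Q$ is quadratic, the whole system is a direct sum of such planes, so equality holds.

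Now let $\lambda$ exceed the right-hand side of (15), so that $\lambda>\lambda_{\rm d}(0)\ge\tau$. Write $x=\bar x+x'\ne0$, with $\bar x$ constant and $x'\perp\mathbf 1$. Put $\mu=R(x')$, or $\mu=\mu_2$ if $x'=0$. Evaluating $P_\lambda$ at

$$y=\frac{\beta\,\bar x}{\lambda+\delta}+\frac{\beta\,x'}{\lambda+\delta+D_v\mu}$$

gives

$$2U_\lambda(x)\ge\frac{\Delta_0(\lambda)}{\lambda+\delta}|\bar x|^2+\frac{\Delta_\mu(\lambda)}{\lambda+\delta+D_v\mu}|x'|^2>0.$$

Hence $\chi(\lambda)>0$, that is, $\lambda>\lambda^*$. ∎

Call *Turing window* the interval $\{\mu>0:\Delta_\mu(0)<0\}$. An eigenvalue in the window forces instability. If $\Delta_\mu(0)>0$ throughout $[\mu_2,\mu_{\max}]$, the equilibrium is exponentially stable. In particular, the classical condition

$$D_va-D_u\delta>2\sqrt{D_uD_v\det\mathbf J_0}$$

remains necessary for $\lambda^*>0$, whatever the many-body rule.

### 3.2 Results for the Brusselator

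Consider the Brusselator with the kinetic parameters used in [5]:

$$f=1-5u+6u^2v,\qquad g=4u-6u^2v.$$

Here $a=3$, $\delta=6$ and $\beta^2=24$, so that

$$\Delta_\mu(0)=D_uD_v\mu^2-(3D_v-6D_u)\mu+6.$$

For $(D_u,D_v)=s\,(3/20,1)$ the Turing window is $(4/s,10/s)$. Throughout this subsection $Q$ is the max–min energy (3).

Our first example shows that (5) cannot be replaced by a test on the eigenvalues.

**Proposition 1.** *Take three nodes, the hyperedges $\{1,2\}$ and $\{1,2,3\}$, and $\varphi(c)=6/c$. Let $D_u=4/25$ and $D_v=1$. The dispersion relation is negative at every eigenvalue, yet the equilibrium is unstable.*

*Proof.* The weights are $3$ and $2$. The eigenvalue $0$ corresponds to constants, and all other eigenvectors are orthogonal to $\mathbf 1$. Up to a change of sign and the exchange of nodes $1$ and $2$, such a vector $x$ falls into one of four cases. We compute $\xi\in\partial Q(x)$ from (3).

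- If $x_1=x_2$, then $x\propto(1,1,-2)$, an eigenvector with $\mu=3$.
- If $x_1>x_3>x_2$, then $\xi=5(x_1-x_2)(1,-1,0)$. This yields only $\mu=10$.
- If $x_1>x_2=x_3$, then $\xi_2\le-3(x_1-x_3)<-2(x_1-x_3)\le\xi_3$. So $x$ is not an eigenvector.
- If $g_1=x_1-x_2>0$ and $g_2=x_2-x_3>0$, then $\xi=\mu x$ requires $\mu g_1=8g_1+2g_2$ and $\mu g_2=2g_2-g_1$. These give $\mu>8$ and $\mu<2$, a contradiction.

Thus $\Sigma=\{0,3,10\}$. At these points $\Delta_\mu(0)$ equals $6$, $33/25$ and $8/5$, all positive.

Now take $x=(2,-1,-1)$, for which $|x|^2=6$ and $2Q(x)=45$. Let $L$ be the symmetric matrix with

$$\langle y,Ly\rangle=3(y_1-y_2)^2+2(y_1-y_3)^2\le2Q(y).$$

On $\mathbf 1^\perp$ it has trace $10$ and determinant $18$, so $(6+L)^{-1}=(16-L)/114$ there. Since $\langle x,Lx\rangle=45$,

$$2U_0(x)\le-18+\frac4{25}\cdot45+24\,\langle x,(6+L)^{-1}x\rangle=-\frac{54}{5}+\frac{204}{19}=-\frac{6}{95}<0.$$

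Theorem 1 gives instability. ∎

The next example shows that the limitation found in [11] for smooth couplings does not apply here.

**Proposition 2.** *There are two 4-uniform hypergraphs on eight nodes, with unit weights and $D_{ij}=3$ for all $i\ne j$, such that for suitable common $D_u,D_v$ the equilibrium is unstable on the first and exponentially stable on the second.*

*Proof.* Use the nodes $\mathbb Z_7\cup\{\infty\}$. Let $\mathcal F_1$ and $\mathcal F_2$ be the Fano planes whose lines are the translates of $\{0,1,3\}$ and of $\{0,2,3\}$, respectively. They have no line in common. The hypergraph $\mathcal H_k$, for $k=1,2$, has the hyperedges

$$\ell\cup\{\infty\}\quad(\ell\in\mathcal F_1),\qquad\mathbb Z_7\setminus\ell\quad(\ell\in\mathcal F_k).$$

In both hypergraphs, every pair of nodes lies in exactly three hyperedges.

For four numbers, the sum of the six squared differences is at most $4\operatorname{osc}^2$. Equality holds exactly when the numbers form two equal pairs. Summing over the hyperedges gives, for $x\perp\mathbf 1$,

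$$2Q(x)\ge\frac34\sum_{i<j}(x_i-x_j)^2=6|x|^2.$$

On $\mathcal H_1$, equality holds for the vector equal to $1$ on one hyperedge $\ell\cup\{\infty\}$ and to $-1$ elsewhere. Hence $\mu_2(\mathcal H_1)=6$.

Suppose equality holds on $\mathcal H_2$ for some $x\ne0$. The set where $x$ is maximal then meets every hyperedge in an even number of nodes, and so does its complement. Let $A$ be the one of these two non-empty sets that avoids $\infty$.

Each of the three lines of $\mathcal F_1$ through a point of $A$ contains exactly one other point of $A$, so $|A|=4$. Through a point of $\mathbb Z_7\setminus A$, one of the three lines must then miss $A$. Thus $\mathbb Z_7\setminus A$ is a line of $\mathcal F_1$.

Since $|A|=4$, the set $A$ also meets every line of $\mathcal F_2$ evenly. By the same argument $\mathbb Z_7\setminus A$ is a line of $\mathcal F_2$, which is impossible. Hence $\mu_2(\mathcal H_2)>6$.

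Choose $(D_u,D_v)=s(3/20,1)$ with $6<10/s<\min\{\mu_2(\mathcal H_2),15\}$. The window contains $6$, and its closure lies below $\mu_2(\mathcal H_2)$. Theorems 1 and 2 conclude the proof. ∎

For linear diffusion, stability can be decided in polynomial time. No such test exists for many-body diffusion, unless P = NP. Conditional hardness results for $\mu_2$ appear in [13]; we use the other end of the spectrum.

**Proposition 3.** *Given a 4-uniform hypergraph with unit weights and rational $D_u,D_v$, it is NP-hard to distinguish instability from exponential stability.*

*Proof.* We reduce from the following NP-complete problem [23, 24]. There are $N$ Boolean variables and $N$ clauses. Each clause contains three distinct variables, and each variable occurs in three clauses. One asks for an assignment with exactly one true variable per clause. We may assume $N\ge9$.

Take one node per variable and an extra node $0$. Each clause $\{i,j,k\}$ gives a hyperedge $E_\alpha=\{0,i,j,k\}$. Put $q=N/3\ge3$ and

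$$e_\alpha(x)=(1+q)(x_i^2+x_j^2+x_k^2)+(1+1/q)x_0^2-\operatorname{osc}_\alpha(x)^2.$$

Then $\sum_\alpha e_\alpha(x)=(N+3)|x|^2-2Q(x)$.

Let $t=-x_0/q$, and let $\ell_\alpha$ be the distance from $(x_i,x_j,x_k)$ to the set $\{(t,0,0),(0,t,0),(0,0,t)\}$. We claim that $e_\alpha\ge\ell_\alpha^2$. If the oscillation is attained by the pair $\{0,i\}$, then

$$e_\alpha=q(x_i-t)^2+(1+q)(x_j^2+x_k^2)\ge\ell_\alpha^2.$$

If it is attained by two variables, then $\operatorname{osc}_\alpha^2\le2(x_i^2+x_j^2+x_k^2)$, and

$$e_\alpha\ge2(x_i^2+x_j^2+x_k^2)+2t^2\ge\ell_\alpha^2.$$

This proves the claim, and hence $\mu_{\max}\le N+3$.

If a valid assignment exists, set $x_0=-q$, and $x_i=1$ or $0$ according as variable $i$ is true or false. Then $x\perp\mathbf 1$ and every $e_\alpha$ vanishes, so $\mu_{\max}=N+3$.

Suppose no valid assignment exists. Let $|x|=1$ and $e=\sum_\alpha e_\alpha(x)$. Some $\ell_\alpha$ is at least $|t|/2$, since otherwise declaring $i$ true when $|x_i-t|<|t|/2$ would give a valid assignment. Hence $t^2\le4e$, and

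$$1=q^2t^2+\frac13\sum_\alpha(x_i^2+x_j^2+x_k^2)\le q^2t^2+\frac23(e+Nt^2)\le(4q^2+8q+1)\,e\le N^2e.$$

Therefore $\mu_{\max}\le N+3-N^{-2}$.

Finally, take $(D_u,D_v)=s(3/20,1)$ with $4/s=N+3-N^{-2}/2$. In the first case the eigenvalue $\mu_{\max}$ lies in the Turing window. In the second it lies strictly below the window. Theorems 1 and 2 give instability and exponential stability, respectively. ∎

### 3.3 Results for the FitzHugh–Nagumo model

Instability alone does not guarantee that a stable pattern exists. We close this gap for

$$f=au-u^3-\beta v,\qquad g=\beta u-\delta v,\qquad0\le a<\delta,\quad\beta>0,\quad a\delta<\beta^2,$$

with arbitrary energies $Q_u,Q_v$. Here $(x,y)=(u,v)$.

**Theorem 3.** *Every solution is bounded and approaches the set of equilibria. If $a\le a_c$, the origin is globally asymptotically stable. If $a>a_c$, there is a non-empty compact, Lyapunov stable set of spatially heterogeneous equilibria.*

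*Proof.* Absorb the convex function $\frac14\sum_ix_i^4$ into $Q_1$. Denote by $P$, $U$ and $W$ the resulting functions at $\lambda=0$. Thus $U=U_0+\frac14\sum_ix_i^4$ is coercive.

For $\lambda=0$ and $r=0$, the proofs of (9) and (11) use convexity but not homogeneity of $Q_1$. They give

$$W(t)+|\tau|\int_s^t|\dot z|^2\,d\sigma\le W(s),\qquad W\ge\kappa U(x)+c_0|y-\hat y(x)|^2.\tag{16}$$

Every solution is therefore global and bounded, with $\int_0^\infty|\dot z|^2<\infty$. If $z(t_k)\to z_\infty$ with $t_k\to\infty$, then $z(t_k+\cdot)\to z_\infty$ uniformly on $[0,1]$. By continuous dependence, $z_\infty$ is an equilibrium.

Let $U_{\min}=\min U$ and $\mathcal M=\{(x,\hat y(x)):U(x)=U_{\min}\}$. This set is compact and, by the optimality conditions of Step 1, consists of equilibria.

To prove that $\mathcal M$ is stable, start close to a point $z_*\in\mathcal M$. The solution stays close to $z_*$ on $[0,1]$, uniformly over $\mathcal M$, so $P(z)$ stays close to $U_{\min}$. Write the equation as $\dot z\in B(z)-\partial\mathcal Q(z)$, with $B$ the reaction term. The chain rule gives

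$$\int_0^1|\dot z|^2=\int_0^1\langle\dot z,B(z)-B(z_*)\rangle+\langle z(1)-z(0),B(z_*)\rangle-\mathcal Q(z(1))+\mathcal Q(z(0)).$$

The right-hand side is small, because $\dot z$ is bounded. Hence $W$ is close to $\kappa U_{\min}$ at some time in $[0,1]$. By (16), both $U(x)-U_{\min}$ and $|y-\hat y(x)|$ remain small from then on. The solution thus stays close to $\mathcal M$.

At any equilibrium, $y=\hat y(x)$. Pairing the first equation with $x$ and using (7) gives

$$2U_0(x)+\sum_ix_i^4=0.$$

If $a\le a_c$, then $U_0\ge0$. The origin is then the only equilibrium and $\mathcal M=\{0\}$, which proves global asymptotic stability.

If $a>a_c$, then $U_0$ takes negative values, so $U_{\min}<0$. For constant $x$ one has $2U_0(x)=(\beta^2/\delta-a)|x|^2\ge0$. Hence no point of $\mathcal M$ is homogeneous. ∎

## 4 Conclusions

Differentiable couplings on a hypergraph reduce, near a homogeneous state, to couplings on weighted networks. We have studied a class that contains the linear diffusion of Carletti and Fanelli as well as rules that stay many-body at every amplitude. For the whole class, the min–max formula (5) gives the exact onset of the Turing instability in the nonlinear equations.

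When the two species share an even energy, the dispersion relation bounds the growth rate from both sides, and the classical Turing condition remains necessary. The Brusselator shows that the eigenvalues alone do not determine the onset, and neither do the pairwise statistics of the hypergraph. For the FitzHugh–Nagumo model the threshold is global, and stable patterns exist above it.

The results concern two species without cross-diffusion, near a stationary state. For general kinetics we do not decide the marginal case $\lambda^*=0$ or describe the final pattern. Extensions to more species, to time-dependent reference orbits and to the mean-field coupling of [5] remain open.
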